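\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\up}{\mathord{\uparrow}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\title{The asymptotic number of finite $L$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are $n^{(1/2+o(1))n^2}$ isomorphism classes of
$L$-algebras of size $n$, and that the same holds for discrete $L$-algebras.
The lower bound comes from a pair of intersecting lines. The upper bound comes
from an encoding of multiplication tables based on random sampling and the
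cycloid equation. We also prove that the number of Hilbert algebras of size
$n$ is asymptotic to the number of posets of size $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cycloid equation}
\begin{equation}
\label{eq:cycloid}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)
\end{equation}
links algebraic logic with Garside theory and the Yang--Baxter equation.
Rump's $L$-algebras \cite{Rump1} are its solutions that have a logical unit
$e$ and are partially ordered by the relation $x\cdot y=e$.

Let $L(n)$ be the number of isomorphism classes of $L$-algebras of size $n$.
Dietzel, Mench\'on and Vendramin \cite{DMV} computed $L(n)$ for $n\leq8$ by
constraint programming; their largest value is $L(8)=377{,}322{,}225$. They
also showed that the linear $L$-algebras are counted by Bell numbers and the
regular ones by infinite-dimensional Young diagrams. For general $n$, we know
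of no earlier estimates of $L(n)$ other than the immediate ones,
\[
2^{(1/4+o(1))n^2}\leq L(n)\leq n^{n^2},
\]
obtained by counting posets and multiplication tables, respectively.

Our main result determines $\log L(n)$ asymptotically. We write
$L_{\mathrm d}(n)$ for the number of isomorphism classes of discrete
$L$-algebras of size $n$. Logarithms are to base two.

\begin{thm}
\label{thm:main}
There is a constant $C$ such that, for all $n\geq3$,
\[
n^{n^2/2}\,2^{-Cn^2}\leq L_{\mathrm d}(n)\leq L(n)\leq
n^{n^2/2}\,(\log n)^{Cn^2}.
\]
In particular, both $L(n)$ and $L_{\mathrm d}(n)$ are $n^{(1/2+o(1))n^2}$.
\end{thm}

Hilbert algebras form a much smaller class. Let $H(n)$ and $p(n)$ be the
numbers of isomorphism classes of Hilbert algebras and of posets of size $n$.

\begin{thm}
\label{thm:Hilbert}
We have $H(n)=\bigl(1+O(2^{-n/5})\bigr)\,p(n-1)$.
\end{thm}

The argument also gives $H(10)\leq1{,}013{,}778$
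(Proposition~\ref{pro:ten}). Hence the value $1{,}043{,}328$ reported in the
arXiv version of \cite{DMV} is too large.

Most of the paper is devoted to the upper bound in Theorem~\ref{thm:main}. We
first record cheaply all entries of the table that can be predicted from a
small sample. The cycloid equation then forces the values of the remaining
entries of a typical row to form a set on which the product is almost entirely
known. If $B$ is a largest such set, the table can be recovered from about
$2|B|(n-|B|)\leq n^2/2$ further entries. This last step is modelled on the
proof of Mantel's theorem by a largest independent set.

The closest results of this kind concern racks. Blackburn \cite{Blackburn}
showed that their number is $2^{\Theta(n^2)}$, and Ashford and Riordan
\cite{AR} showed that it is $2^{(1/4+o(1))n^2}$. We take from \cite{AR} the
idea of first revealing a small part of the table chosen at random. The left
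multiplications of an $L$-algebra need not be injective, and their fibres carry
much of the information. To handle them we group pairs by their meet in Rump's
$\wedge$-closure \cite{Rump2}, an invariant that is used in \cite{DMV} to split
the computer search.

\section{Preliminaries}

\begin{defn}
An \emph{$L$-algebra} is a set $X$ with a binary operation satisfying
\eqref{eq:cycloid} and an element $e$ such that $e\cdot x=x$ and
$x\cdot e=x\cdot x=e$ for all $x$, and such that $x\cdot y=y\cdot x=e$ implies
$x=y$. It is a \emph{Hilbert algebra} if moreover
$x\cdot(y\cdot z)=(x\cdot y)\cdot(x\cdot z)$ for all $x,y,z$.
\end{defn}

The relation $x\leq y\Longleftrightarrow x\cdot y=e$ is a partial order with
greatest element $e$ \cite[Proposition 2]{Rump1}. We call $X$ \emph{discrete}
if $X\setminus\{e\}$ is an antichain. Put
\[
\up d=\{z\in X:d\leq z\},\qquad U(x,y)=\{z\in X:x\cdot y\leq x\cdot z\}.
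\]
Thus $U(x,y)$ consists of the elements of $X$ above $x\wedge y$ in the
$\wedge$-closure. We only need the following elementary facts.

\begin{lem}
\label{lem:basic}
Let $X$ be an $L$-algebra.
\begin{enumerate}
\item $x\cdot y\leq x\cdot z$ if and only if $y\cdot x\leq y\cdot z$. Hence
$U(x,y)=U(y,x)$, and this set contains $x$ and $y$. If $d\leq y$, then
$U(y,d)=\up d$.
\item $U(x,y)=U(x,z)$ if and only if $x\cdot y=x\cdot z$. In this case
$U(y,z)\subseteq U(x,y)$.
\item For each $a\in X$, the map $b\mapsto a\cdot b$ is injective on
$\{b:b\leq a\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equivalence is \eqref{eq:cycloid}. If $d\leq y$, then
$U(d,y)=\{z:d\cdot z=e\}$.

(2) The equivalence follows from $y\in U(x,y)$, $z\in U(x,z)$ and antisymmetry.
If $x\cdot y=x\cdot z$ and $t\in U(y,z)$, then
$y\cdot x\leq y\cdot z\leq y\cdot t$, so $t\in U(y,x)$.

(3) If $b,b'\leq a$ and $a\cdot b=a\cdot b'$, then $\up b=\up b'$ by (1) and
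(2).
\end{proof}

\subsection{Tables and random subsets}

From now on $X=\{1,\dots,n\}$, the logical unit is $e=n$, and
\[
\lambda=\log n.
\]
Whenever $\lambda$ appears, $n$ is assumed to exceed a suitable absolute
constant. The \emph{table on} a set $T\subseteq X^2$ is the restriction of the
operation to $T$; it includes the knowledge of $T$.

A \emph{family} is a list of $N$ non-empty subsets of $X^2$, each with at most
five elements, where $1\leq N\leq n$. Repetitions are allowed. The family is
\emph{scattered} if each pair in $X^2$ belongs to at most $N/\lambda^{17}$ of
its members.

\begin{lem}
\label{lem:random}\
\begin{enumerate}
\item Given at most $n^4$ scattered families, there is $T_0\subseteq X^2$ with
$|T_0|\leq2n^2/\lambda^3$ that contains at least a fraction $\lambda^{-17}$ of
the members of each family.
\item Given at most $n^2$ subsets of $X$ of size at least $n/\lambda^{40}$,
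there is $S\subseteq X$ with $|S|\leq\lambda^{42}$ that meets all of them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k=\lceil7\lambda^{16}\rceil$. In a scattered family with $N$ members,
each member meets at most $5N/\lambda^{17}<N/(2k)$ members. So we can remove
groups of $k$ pairwise disjoint members as long as at least $N/2$ members
remain. This gives at least $N/(2k)\geq N/\lambda^{17}$ groups. Put each pair
into $T_0$ independently with probability $\lambda^{-3}$. A given group has no
member inside $T_0$ with probability at most $(1-\lambda^{-15})^k\leq n^{-7}$,
and there are at most $n^5$ groups in total. By Markov's inequality,
$|T_0|\leq2n^2/\lambda^3$ with probability at least $1/2$.

(2) A given subset is missed by $\lfloor\lambda^{42}\rfloor$ independent random
elements with probability at most $\exp(1-\lambda^2)<n^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

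\subsection{The lower bound}

Our examples are guided by Rump's connection between discrete $L$-algebras and
semimodular lattices \cite{Rump3}. The geometry we use consists of two
intersecting lines.

\begin{pro}
\label{pro:lower}
Let $n\geq4$, $l=\lceil n/2\rceil$ and $m=n-1-l$. Then
\[
L_{\mathrm d}(n)\geq\frac{(l!)^m\,(m!)^{l-1}}{(n-1)!}.
\]
\end{pro}

\begin{proof}
Partition $X\setminus\{e\}$ into sets $A$ and $B$ with $|A|=m$ and $|B|=l$, and
fix $c\in B$. Call the elements of $A\cup B$ \emph{points}. The \emph{lines}
are $B$, $A\cup\{c\}$, and the sets $\{x,b\}$ with $x\in A$ and
$b\in B\setminus\{c\}$. Distinct points $x,y$ lie on a unique line $xy$. A
point of $A$ lies on $l$ lines, a point of $B\setminus\{c\}$ on $m+1\leq l$
lines, and $c$ on two.

For each point $x$ choose an injection $\varphi_x$ from the set of lines
through $x$ to $B$, subject to $\varphi_b(B)=c$ for all $b\in B$. There are at
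least $(l!)^m(m!)^{l-1}$ choices. Put $x\cdot y=\varphi_x(xy)$ for distinct
points $x,y$, and define the other products so that $e$ is a logical unit.

Equation \eqref{eq:cycloid} is immediate if one of $x,y,z$ is $e$ or two of
them coincide. If $x,y,z$ are distinct collinear points, both sides equal $e$.
If they are not collinear, each side is a product of two distinct elements of
$B$, so both sides equal $c$. A product of distinct points is never $e$, so we
obtain a discrete $L$-algebra. Different choices give different tables, and an
isomorphism class contains at most $(n-1)!$ tables.
\end{proof}

Since $l$ and $m$ are $n/2+O(1)$, Stirling's formula gives the lower bound in
Theorem~\ref{thm:main}.

\begin{rem}
\label{rem:zero}
One can adjoin a least element $0$ to any $L$-algebra by setting $0\cdot x=e$
for all $x$, and $x\cdot0=0$ for $x\neq0$. Both sides of \eqref{eq:cycloid}
equal $e$ if $0\in\{x,y\}$, and equal $0$ if $z$ is the only variable equal to
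$0$. Hence the bounds of Theorem~\ref{thm:main} also hold for $L$-algebras on
the diamond poset, the hardest non-discrete case in \cite{DMV}.
\end{rem}

\subsection{Predictable entries}

Fix an $L$-algebra on $X$. A \emph{sample} is a pair $(T,S)$ with
$T\subseteq X^2$ and $S\subseteq X$ such that
\[
|T|\leq4n^2/\lambda^3,\qquad|S|\leq\lambda^{42},\qquad S\times X\subseteq T.
\]
For $w,v\in X$, let $\Gamma_T(w,v)$ be the set of $b\in X$ for which at least
$n/\lambda^{37}$ triples $(x,y,z)$ satisfy
\[
(y,x),(y,z),(x,z)\in T,\qquad y\cdot x=w,\qquad y\cdot z=v,\qquad x\cdot z=b.
\]

\begin{defn}
Given $K\subseteq X^2$ and a sample $(T,S)$, a pair $(x,z)$ is
\emph{predictable} if one of the following holds.
\begin{enumerate}
\item[(P1)] Every $L$-algebra on $X$ with the same table on $K\cup T$ has the
same product at $(x,z)$.
\item[(P2)] $x\cdot z=s\cdot z$ for some $s\in S$.
\item[(P3)] For some $s\in S$, the set $\Gamma_T(s\cdot x,s\cdot z)$ contains
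$x\cdot z$ and has at most $\lambda^{40}$ elements.
\end{enumerate}
\end{defn}

The product at a predictable pair belongs to a list of at most $\lambda^{83}$
elements, which depends only on the pair, on the sample, and on the table on
$K\cup T$.

\begin{lem}
\label{lem:K}
One can assign a set $K\subseteq X^2$ to each $L$-algebra on $X$ so that
\begin{enumerate}
\item for every sample, at most $n^2/\lambda^2$ pairs outside $K$ are
predictable, and
\item as the $L$-algebra varies, only $2^{O(n^2\log\lambda)}$ tables on $K$
occur.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $K=\emptyset$. As long as some sample violates (1), add its
predictable pairs to $K$. The process stops after at most $\lambda^2$ steps.
The final table on $K$ is determined by the following data: for each step, the
sample $(T,S)$ and the table on $T$; and for each pair, the step at which it
was added, if any, and the position of its product in the relevant list. The
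first kind of data has $2^{O(n^2/\lambda^2)}$ possibilities per step, and the
second has at most $\lambda^{85}+1$ possibilities per pair.
\end{proof}

Fix this set $K$, and put
\[
E=X^2\setminus K,\qquad\varepsilon(J)=|E\cap(J\times J)|\quad(J\subseteq X).
\]
A pair $(x,y)$ is \emph{rare} if fewer than $n/\lambda^{40}$ elements $x'$
satisfy $x'\cdot y=x\cdot y$. A pair $(w,v)$ is \emph{popular} if
$(y\cdot x,y\cdot z)=(w,v)$ for more than $\lambda^3n$ triples
$(x,y,z)\in X^3$. There are at most $n^2/\lambda^3$ popular pairs.

Given scattered families and subsets of $X$ as in Lemma~\ref{lem:random}, take
$T_0$ and $S$ from that lemma, and let $T$ consist of $T_0$, $S\times X$ and
all popular pairs. Then $(T,S)$ is a sample, which we say is \emph{adapted} to
the given families and subsets. Since Lemma~\ref{lem:K}(1) holds for every
sample, we may use a different sample in each of the arguments below.

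\begin{lem}
\label{lem:D}
Let $D$ be the set of $d\in X$ for which at least $n/\lambda^2$ elements
$y\geq d$ have $(y,d)$ rare.
\begin{enumerate}
\item At most $n^2/\lambda^2$ pairs in $E$ are not rare.
\item $|E\cap(D\times X)|\leq n^2/\lambda^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a sample adapted to the sets $\{x':x'\cdot y=x\cdot y\}$ with $(x,y)$
not rare. All these pairs $(x,y)$ satisfy (P2).

(2) For $(d,z)\in D\times X$, consider the family
\[
\{(d,y),\ (y,d),\ (y,z),\ (y\cdot d,y\cdot z)\},
\qquad y\geq d,\quad(y,d)\text{ rare}.
\]
It has at least $n/\lambda^2$ members, and each pair lies in at most
$3+n/\lambda^{40}$ of them, so it is scattered. The table on any one member
forces the value $d\cdot z$, because $d\cdot y=e$ implies
$d\cdot z=(y\cdot d)\cdot(y\cdot z)$. Thus every pair in $D\times X$ satisfies
(P1) for an adapted sample.
\end{proof}

\subsection{The values in a row}

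The \emph{type} of a triple $(x,y,z)$ is the quadruple
\[
(a,b,w,v)=(x\cdot y,\ x\cdot z,\ y\cdot x,\ y\cdot z).
\]
The cycloid equation says that $a\cdot b=w\cdot v$.

\begin{lem}
\label{lem:witness}
Let $\mathcal W$ be a set of triples with $(x\cdot y,x\cdot z)\in E$, and let
$\mathcal W_{a,b}$ consist of those with $(x\cdot y,x\cdot z)=(a,b)$. Assume
that, for all $a$ and $b$,
\begin{enumerate}
\item distinct triples in $\mathcal W_{a,b}$ have distinct first coordinates,
\item each pair in $E$ occurs as $(y,z)$ for fewer than $n/\lambda^{20}$
triples in $\mathcal W_{a,b}$, and
\item each non-popular pair occurs as $(y\cdot x,y\cdot z)$ for fewer than
$n/\lambda^{20}$ triples in $\mathcal W_{a,b}$.
\end{enumerate}
Then $|\mathcal W|\leq2n^3/\lambda^2$.
\end{lem}

\begin{proof}
Suppose that $|\mathcal W_{a,b}|\geq n/\lambda^2$. To each triple in
$\mathcal W_{a,b}$ associate the set consisting of $(x,y)$, $(x,z)$ and
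$(y,x)$, together with $(y,z)$ if this lies in $E$, and with
$(y\cdot x,y\cdot z)$ if this is not popular. Each pair lies in at most
$3+2n/\lambda^{20}\leq n/\lambda^{19}$ of these sets, so they form a scattered
family.

Take a sample adapted to all these families. For each such $(a,b)$ there is a
triple in $\mathcal W_{a,b}$ whose five pairs all lie in $K\cup T$. By
\eqref{eq:cycloid}, the pair $(a,b)\in E$ satisfies (P1). Hence there are at
most $n^2/\lambda^2$ such pairs, each contributing at most $n$ triples. The
other pairs contribute at most $n^3/\lambda^2$ triples in total.
\end{proof}

For $x\in X$, put
\[
P(x)=\{x\cdot y:(x,y)\in E\text{ and }(x,y)\text{ is rare}\}.
\]

\begin{pro}
\label{pro:P}
We have $\sum_{x\in X}\varepsilon(P(x))\leq4n^3/\lambda^2$.
\end{pro}

\begin{proof}
For each $x$ and each $a\in P(x)$ choose one $y$ such that $x\cdot y=a$ and
$(x,y)$ is a rare pair in $E$. The sum counts the triples $(x,y,z)$ in which
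$y$ and $z$ are chosen for $x$ and $(x\cdot y,x\cdot z)\in E$. Call such a
triple, of type $(a,b,w,v)$, \emph{repeated} if $(w,v)$ is not popular and at
least $n/\lambda^{20}$ of the triples being counted have this type.

The triples that are not repeated satisfy the hypotheses of
Lemma~\ref{lem:witness}: (1) holds by our choices, (2) because $(x,y)$ is rare,
and (3) by definition. So there are at most $2n^3/\lambda^2$ of them.

For each type of a repeated triple, form the family of the sets
$\{(y,x),(y,z),(x,z)\}$, where $(x,y,z)$ runs over the repeated triples of
that type. It has at least $n/\lambda^{20}$ members. Each pair lies in at most
$2+n/\lambda^{40}$ of them, since the first coordinates are distinct and
$(x,y)$ is rare. So the family is scattered. Next, let $Z\subseteq E$ be the
set of pairs $(x,z)$ for which
\[
\{y:(x,y,z)\text{ is repeated}\}
\]
has at least $n/\lambda^2$ elements. Take a sample adapted to these families
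and these subsets.

Let $(x,z)\in Z$. There is $s\in S$ such that $(x,s,z)$ is repeated, say of
type $(a,b,w,v)$. At least $n/\lambda^{37}$ members of the corresponding family
lie in $T$, so
\[
x\cdot z=b\in\Gamma_T(w,v)=\Gamma_T(s\cdot x,s\cdot z).
\]
As $(w,v)$ is not popular,
$|\Gamma_T(w,v)|\leq\lambda^3n/(n/\lambda^{37})=\lambda^{40}$. Thus $(x,z)$
satisfies (P3), and so $|Z|\leq n^2/\lambda^2$. The number of repeated triples
is therefore at most $n|Z|+n^3/\lambda^2\leq2n^3/\lambda^2$.
\end{proof}

\subsection{Recognizing a product from below}

The reconstruction in the next subsection produces elements
$x\cdot z\leq x\cdot y$, and we have to recognize when equality holds. A
\emph{test} for an $L$-algebra on $X$ is a system
$\Theta=(\Theta_{x,y})_{x,y\in X}$ of subsets of $X$ such that, for all
$x,y,z$,
\[
x\cdot y\in\Theta_{x,y},\qquad\text{and}\qquad
x\cdot z<x\cdot y\ \Longrightarrow\ x\cdot z\notin\Theta_{x,y}.
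\]
We construct tests by sampling, followed by the standard device of
fingerprinting modulo a small prime.

\begin{lem}
\label{lem:test}
There is a collection of $2^{O(n^2\log\lambda)}$ systems that contains a test
for every $L$-algebra on $X$.
\end{lem}

\begin{proof}
Fix an $L$-algebra. For $x,y,b\in X$, let
\[
V(x,y,b)=\{s:x\cdot s\leq x\cdot y\text{ and }x\cdot s\not\leq b\}.
\]
If $|V(x,y,b)|\geq3\lambda^{17}$, the sets $\{(x,s),(s,x),(s,y)\}$ with
$s\in V(x,y,b)$ form a scattered family. Choose $T_0$ for these families by
Lemma~\ref{lem:random}. Let $\Theta^0_{x,y}$ be the set of $b$ such that
$x\cdot s\leq b$ for every $s$ with
\[
(x,s),(s,x),(s,y)\in T_0\qquad\text{and}\qquad s\cdot x\leq s\cdot y.
\]
This set depends only on the order and on the table on $T_0$. By
Lemma~\ref{lem:basic}(1), the last inequality is equivalent to
$x\cdot s\leq x\cdot y$. Hence $x\cdot y\in\Theta^0_{x,y}$, and
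$|V(x,y,b)|<3\lambda^{17}$ for all $b\in\Theta^0_{x,y}$.

Let $I$ be the set of elements of $\Theta^0_{x,y}$ of the form $x\cdot z$ with
$x\cdot z\leq x\cdot y$, and let $b_0$ be minimal in $I$. Every other element
of $I$ is $x\cdot s$ for some $s\in V(x,y,b_0)$, so
$|I|\leq3\lambda^{17}+1$. Regard the elements of $X$ as integers. The product
of the differences between $x\cdot y$ and the other elements of $I$ is non-zero
and has at most $3\lambda^{18}$ prime divisors. By Chebyshev's estimate, some
prime $q\leq\lambda^{19}$ does not divide it. Put
\[
\Theta_{x,y}=\{b\in\Theta^0_{x,y}:b\equiv x\cdot y\pmod q\}.
\]
This defines a test. It is determined by the order, the table on $T_0$, and one
prime and one residue for each pair. These data have at most
$2^{O(n^2)}\lambda^{38n^2}$ possibilities.
\end{proof}

\subsection{The upper bound}

\begin{pro}
\label{pro:upper}
There are at most $n^{n^2/2}\,2^{O(n^2\log\lambda)}$ structures of $L$-algebra
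on $X$ with logical unit $e$.
\end{pro}

\begin{proof}
We assign to each $L$-algebra a set $W\subseteq X^2$. We then show that few
tables on $W$ occur, and that the table on $W$, the order and a test determine
the operation.

\medskip\noindent\emph{Step 1: a large set on which the product is almost
known.}
Choose $B\subseteq X$ maximizing $|B|-\frac\lambda n\varepsilon(B)$. Put
$l=|B|$ and $A=X\setminus(B\cup D)$. Comparison with the empty set gives
$\varepsilon(B)\leq n^2/\lambda$, and every $J\subseteq X$ satisfies
\begin{equation}
\label{eq:max}
|J|\leq l+\frac\lambda n\bigl(\varepsilon(J)-\varepsilon(B)\bigr).
\end{equation}
Let $E^*$ be obtained from $E$ by removing the following pairs: those that are
not rare; the rare pairs $(y,d)$ with $d\leq y$ and $d\notin D$; and those in
$D\times X$, in $B\times B$ or in $B\times(D\setminus B)$. By
Lemma~\ref{lem:D} and the definition of $D$,
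\begin{equation}
\label{eq:removed}
|E\setminus E^*|\leq l\,|D\setminus B|+2n^2/\lambda.
\end{equation}
Every $(x,y)\in E^*$ is rare and satisfies
\begin{equation}
\label{eq:cases}
\bigl(x\in A\text{ and }x\cdot y\in P(x)\bigr)\qquad\text{or}\qquad
\bigl(x\in B\text{ and }y\in A\bigr).
\end{equation}
If moreover $y\leq x$, then $y\in D$, so the first alternative holds.

\medskip\noindent\emph{Step 2: marked pairs.}
For $U\subseteq X$, let $G_U$ be the graph on $X$ whose edges are the sets
$\{x,y\}$ with $x\neq y$ and $U(x,y)=U$. By Lemma~\ref{lem:basic}(2), the
product $x\cdot y$ is the same for all neighbours $y$ of $x$ in $G_U$. Call $U$
\emph{principal} if $U=\up d$ for some $d$.

Let $U$ be non-principal. A vertex $x$ is \emph{active} in $G_U$ if $x\in A$
and $x$ has a neighbour $y$ with $x\cdot y\in P(x)$ or $y\in B$. Arrange the
vertices of $G_U$ in a sequence: first the elements of $B$, then the other
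inactive vertices, and finally the active vertices. For each active $x$, let
$y$ be its first neighbour, and \emph{mark} the ordered pair $(x,y)$ if $y$
precedes $x$. Do this for all non-principal $U$. The following hold.
\begin{enumerate}
\item[(a)] If $\{x,y\}$ is an edge of $G_U$ with two inactive ends, then
$(x,y),(y,x)\notin E^*$. This follows from \eqref{eq:cases}.
\item[(b)] If $(x,y)$ is marked, then $x\cdot y\in P(x)$ or $y\in B$. This
holds because the elements of $B$ come first.
\item[(c)] For fixed $x$, the map $y\mapsto x\cdot y$ is injective on the set
of $y$ such that $(x,y)$ is marked or $y\leq x$. Indeed, the sets $U(x,y)$ are
distinct.
\end{enumerate}

Call $(a,w)\in X^2$ a \emph{match} if at least $n/\lambda^{20}$ marked pairs
$(x,y)$ satisfy $(x\cdot y,y\cdot x)=(a,w)$. By (c), at most $n$ marked pairs
have $x\cdot y=a$, so each $a$ belongs to at most $\lambda^{20}$ matches
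$(a,w)$. A marked pair $(x,y)$ is \emph{matched} if $(x\cdot y,y\cdot x)$ is a
match, and \emph{unmatched} otherwise. For $x\in A$, put
\begin{align*}
Y(x)&=\{y:(x,y)\text{ is marked and unmatched, and }
(x,y)\in E^*\text{ or }y\in B\},\\
Q(x)&=\{x\cdot y:y\in Y(x)\}.
\end{align*}

Consider the triples $(x,y,z)$ with $x\in A$, $y,z\in Y(x)$,
$(x\cdot y,x\cdot z)\in E$ and $(y,z)\notin E\cap B^2$. They satisfy the
hypotheses of Lemma~\ref{lem:witness}. Hypothesis (1) follows from (c). For
(2), if $(y,z)\in E$, then one of $y,z$ lies outside $B$, so the corresponding
pair $(x,y)$ or $(x,z)$ is rare. Hypothesis (3) holds because $(x,y)$ is
unmatched. For each $x$, the condition $(y,z)\notin E\cap B^2$ excludes at most
$\varepsilon(B)$ triples. Therefore
\[
\sum_{x\in A}\bigl(\varepsilon(Q(x))-\varepsilon(B)\bigr)\leq2n^3/\lambda^2.
\]
Together with Proposition~\ref{pro:P} and \eqref{eq:max}, this gives
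\begin{equation}
\label{eq:PQ}
\sum_{x\in A}\bigl(|P(x)|+|Q(x)|\bigr)\leq2l\,|A|+6n^2/\lambda.
\end{equation}

\medskip\noindent\emph{Step 3: counting.}
Define
\begin{align*}
R_1&=\{(x,y)\in E^*:(x,y)\text{ is marked or }y\leq x\},\\
R_2&=\{(y,x):(x,y)\text{ is marked and unmatched}\},\\
R_3&=\{(y,x):(x,y)\text{ is marked and matched}\},
\end{align*}
and put $R=(E\setminus E^*)\cup R_1\cup R_2$ and $W=K\cup R\cup R_3$.

We charge the pairs in $R_1$ and $R_2$ to the terms of \eqref{eq:PQ}. A pair
$(x,y)\in R_1$ has $x\in A$, and we charge it to $x\cdot y\in P(x)$. A pair
$(y,x)\in R_2$ with $y\in Y(x)$ is charged to $x\cdot y\in Q(x)$. For any other
$(y,x)\in R_2$ we have $(x,y)\notin E^*$ and $y\notin B$. Then
$(x,y)\notin R_1$, and by (b) we can charge $(y,x)$ to $x\cdot y\in P(x)$. By
(c), no element of any $P(x)$ or $Q(x)$ is charged twice. Since
$|A|+|D\setminus B|=n-l$, inequalities \eqref{eq:removed} and \eqref{eq:PQ}
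give
\[
|R|\leq2l(n-l)+8n^2/\lambda\leq n^2/2+8n^2/\lambda.
\]

Now let the $L$-algebra vary. There are $2^{O(n^2\log\lambda)}$ possible tables
on $K$, and at most $2^{3n^2}$ possibilities for $R$, $R_3$ and the set of
matches. The products on $R$ have at most $n^{|R|}\leq n^{n^2/2}2^{8n^2}$
possibilities. If $(y,x)\in R_3$, then $(x,y)\in K\cup R$, so $x\cdot y$ is
already known and leaves at most $\lambda^{20}$ possibilities for $y\cdot x$.
Hence at most $n^{n^2/2}2^{O(n^2\log\lambda)}$ tables on $W$ occur. There are
at most $2^{n^2}$ orders, and Lemma~\ref{lem:test} provides a test $\Theta$
from a collection of size $2^{O(n^2\log\lambda)}$.

\medskip\noindent\emph{Step 4: reconstruction.}
Let $*$ be another $L$-algebra operation on $X$ that has the same order, the
same table on $W$, and also has $\Theta$ as a test. It remains to prove that
$*$ and $\cdot$ coincide.

Say that $\{x,y\}$ is \emph{settled} if $x*y=x\cdot y$ and $y*x=y\cdot x$. By
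the definition of $W$, this is the case if $x$ and $y$ are comparable, if
$(x,y)$ is marked, or if neither $(x,y)$ nor $(y,x)$ lies in $E^*$. We claim
that
\begin{equation}
\label{eq:rule}
x\cdot y=x\cdot z,\quad\{x,z\}\text{ and }\{y,z\}\text{ settled}
\quad\Longrightarrow\quad\{x,y\}\text{ settled}.
\end{equation}
We use Lemma~\ref{lem:basic}(1) for both operations. From
$x\cdot z\leq x\cdot y$ we get $z\cdot x\leq z\cdot y$. Thus $z*x\leq z*y$, and
so $x*z\leq x*y$. But $x*z=x\cdot y\in\Theta_{x,y}$, and $\Theta$ is a test for
$*$. Hence $x*y=x*z=x\cdot y$.

It follows that $y\cdot x$ and $y*x$ both lie below $a=y\cdot z=y*z$. The two
operations agree on comparable pairs, and $z\cdot x\leq z\cdot y$, so
\[
a\cdot(y\cdot x)=(z\cdot y)\cdot(z\cdot x)=(z*y)*(z*x)=a*(y*x)=a\cdot(y*x).
\]
Lemma~\ref{lem:basic}(3) gives $y*x=y\cdot x$. This proves \eqref{eq:rule}.

We now show by induction on $|U|$ that every edge $\{x,y\}$ of $G_U$ is
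settled. If $U=\up d$, then $d\leq x$, $d\leq y$ and $U(x,y)=U(x,d)$. So
$x\cdot y=x\cdot d$, and \eqref{eq:rule} applies with $z=d$.

If $U$ is non-principal, assume that $y$ precedes $x$, and use a second
induction on the position of $x$ in the sequence of Step 2. If $x$ is inactive,
then so is $y$, and the edge is settled by (a). If $x$ is active, let $z$ be
its first neighbour. Then $z$ precedes $x$, so $(x,z)$ is marked, and we are
done if $z=y$. Otherwise $x\cdot y=x\cdot z$, and $U(y,z)\subseteq U$ by
Lemma~\ref{lem:basic}(2). If the inclusion is strict, $\{y,z\}$ is settled by
the first induction. If it is an equality, $\{y,z\}$ is an edge of $G_U$ whose
ends precede $x$, and it is settled by the second induction. In both cases
\eqref{eq:rule} settles $\{x,y\}$.

Any two distinct elements form an edge of some $G_U$, so the operations
coincide.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{pro:lower} and
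\ref{pro:upper}, after increasing $C$ to cover the small values of $n$. Our
bounds do not determine the order of the second term of $\log L(n)$.

\begin{problem}
Is $\log L(n)=\frac12n^2\log n+O(n^2)$?
\end{problem}

\section{Hilbert algebras}

Let $P$ be a finite poset. A \emph{complex} over $P$ is a set $\Delta$ of
antichains of $P$ that is closed under taking subsets and contains $\emptyset$
and all singletons. It is a Hilbert algebra with logical unit $\emptyset$ under
\[
F\cdot G=\{g\in G:g\not\leq f\text{ for all }f\in F\}.
\]
We use the antichain representation given by Kowalski and S{\l}omczy\'nska
\cite[Section~5]{KS1}, in the form stated in \cite[Theorem 2.2]{KS2}.

\begin{thm}[Kowalski--S{\l}omczy\'nska]
\label{thm:KS}
Every finite Hilbert algebra with a least element is isomorphic to a complex
over a finite poset $P$, in such a way that the least element corresponds to
the set of maximal elements of $P$.
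\end{thm}

It follows that every finite Hilbert algebra is isomorphic to a complex.
Indeed, adjoining $0$ as in Remark~\ref{rem:zero} gives a Hilbert algebra, to
which the theorem applies. If $f$ belongs to the antichain $0$, then
$\{f\}\cdot0=0\setminus\{f\}$ must be $0$ or $\emptyset$. So $0=\{f\}$, and $f$
is the greatest element of $P$. Deleting $f$ gives a complex isomorphic to the
original algebra.

\begin{proof}[Proof of Theorem \ref{thm:Hilbert}]
Put $N=n-1$. The smallest complex over a poset $P$ of size $N$ has size $n$,
and its natural order determines $P$. Hence $H(n)\geq p(N)$.

A complex of size $n$ over a poset of size $N-j$ has exactly $j$ members with
at least two elements. If we list them by increasing size, each arises by
adding one element to a singleton or to an earlier member. Therefore
\[
H(n)\leq\sum_{j=0}^{N-1}p(N-j)\,n^{2j}.
\]
Kleitman and Rothschild \cite{KR} proved that the number of partial orders on
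$\{1,\dots,k\}$ is $2^{k^2/4+3k/2+O(\log k)}$. Pr\"omel \cite{Promel} proved
that this number is asymptotic to $k!\,p(k)$. Thus, uniformly for
$1\leq j<N$,
\[
\log p(N)-\log p(N-j)\geq\frac{j(2N-j)}4-j\log N-O(\log N)
\geq j\Bigl(\frac N4-O(\log N)\Bigr).
\]
The terms with $j\geq1$ therefore add up to at most
$2^{-N/4+O(\log N)}\,p(N)$.
\end{proof}

\begin{pro}
\label{pro:ten}
We have $H(10)\leq1{,}013{,}778$.
\end{pro}

\begin{proof}
A complex of size $10$ lies over a poset of size $k$ with $4\leq k\leq9$, and
has $9-k$ members with at least two elements. For $k\geq6$ these members all
have two elements. For $k=5$ they are either four two-element sets, or a
three-element set and its two-element subsets. For $k=4$ they are five of the
eleven subsets with at least two elements.

For $k\geq4$, exactly five posets of size $k$ have at most two comparable pairs
of distinct elements. All the others have at most $\binom k2-3$ two-element
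antichains. The values $p(4),\dots,p(9)$ are $16$, $63$, $318$, $2045$, $16999$
and $183231$ \cite{oeis}. Summing over $k=9,8,\dots,4$ gives
\begin{align*}
H(10)\leq{}&183231+(16994\cdot25+5\cdot28)
+\Bigl(2040\tbinom{18}2+5\tbinom{21}2\Bigr)\\
&+\Bigl(313\tbinom{12}3+5\tbinom{15}3\Bigr)
+63\Bigl(\tbinom{10}4+10\Bigr)+16\tbinom{11}5=1{,}013{,}778.\qedhere
\end{align*}
\end{proof}

\end{document}
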